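# When Are Moonshots First Best?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Should a society that can direct all of its research ever skip ahead? We study the planner's problem in the model of knowledge creation of Carnehl and Schneider (2025). With one researcher at a time, the planner never launches a moonshot, whatever her patience, her cost of research, and the initial knowledge. She fills inherited gaps finitely often and otherwise expands knowledge in short steps. The reason is a conservation law: a moonshot redistributes the difficulty of research but removes none of it. With many researchers and repeatable attempts, a patient planner launches moonshots if and only if researchers outnumber frontiers. The first best then features recurring research cycles, with moonshots at least proportional in length to the planner's horizon.

## 1 Introduction

Speaking at Rice University in 1962, John F. Kennedy explained that Americans chose goals like the moon "not because they are easy, but because they are hard." Science funders have since adopted both the name and the argument. A moonshot may be of little use when it is made. Its promise is that it makes the next discoveries easier.

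Carnehl and Schneider (2025), henceforth CS, give this argument a model. Answers to questions lie on a Brownian path, and an answer is cheaper to find the better existing knowledge predicts it. Short-lived researchers expand knowledge step by step. CS show that a patient designer who can dictate one discovery at no cost may prefer a distant one. Later researchers then fill the gap, which produces a research cycle.

That result leaves a basic question open. How should knowledge evolve when all research can be directed and all of it must be paid for? CS consider an analytical treatment of the designer's costs beyond their scope, and they suggest that a long-lived researcher would launch moonshots. The problem looks difficult. Its state is a growing list of gaps, and each discovery changes the benefits and the costs of later ones.

Our first contribution is to solve this problem with one researcher per period. The planner never launches a moonshot and never returns to a gap of her own making. This holds for every discount factor, every positive weight on costs, and every initial knowledge (Proposition 1).

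To see why, suppose that the answer at $0$ is known and the planner wants the answers at $d$ and $2d$. If she proceeds in order, she faces the variances $d$ and $d$. If she starts with the distant question, she faces $2d$ and $d/2$. The moonshot does make the second discovery easier, but the product of the variances is unchanged. The same is true of every sequence of discoveries. We show that the full price of a discovery, which includes effort, delay, and the risk of failure, is convex in the logarithm of its variance. Equal steps are therefore cheapest.

Our second contribution is to draw the consequences for funding. A cost subsidy and a flat prize per discovery implement the first best, and neither needs to depend on novelty (Proposition 2). The spillover of a moonshot is real but small. When attempts can be repeated, it grows with the logarithm of the distance, while the price grows at least with the square root (Proposition 3).

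Our third contribution is to identify when research cycles are first best. Suppose $N$ researchers work at the same time, knowledge has $k$ frontiers, and failed attempts can be repeated. If $N\le k$, the planner runs $N$ separate step-by-step programs. If $N>k$ and she is patient, every optimal policy launches long moonshots infinitely often, and the surplus researchers work inside them (Proposition 4). On the real line, three researchers suffice. Here moonshots are valuable because they create places to work.

**Related Literature.** We build on CS, who in turn build on the Brownian model of search of Callander (2011). In Callander (2011) and Garfagnini and Strulovici (2016), agents look for a good realization of the path, and in Bardhi (2024) they learn about a summary of it. Our planner values knowledge of the whole path and must search for each answer.

Closest to our first result is Gans (2026). In a costless two-period benchmark, he shows that a first-best planner never expands and then deepens knowledge, and he attributes moonshots to second-best considerations that arise with research costs. CS also find no role for moonshots when research is costless. Without costs, however, one discovery cannot make another cheaper, so the argument for moonshots is absent by assumption. We rule them out over an infinite horizon with that argument fully at work. The moonshot result of CS is consistent with ours, because their designer controls only one researcher.

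Two of our tools have a history. The conservation law is the chain rule for Gaussian entropy. Merhav and Weissman (2003) use entropy to show that a lexicographic scan minimizes the long-run prediction error in a stationary Gaussian field, whose prediction theory goes back to Helson and Lowdenslager (1958). Pricing each project at its break-even reward follows Weber's (1992) proof of the Gittins index theorem. What we add is the convexity of that price and a way to combine the two tools when questions, effort, and timing are all chosen.

## 2 A Model of Directed Research

### 2.1 Knowledge and Its Value

**Questions.** Questions lie on $k\in\{1,2,\dots,\infty\}$ half-lines joined at an origin. On each half-line, answers follow an independent standard Brownian motion. The baseline of CS is $k=2$. *Knowledge* $\mathcal F$ is a finite set of answered questions that includes the origin. It divides the questions into bounded *areas* and $k$ unbounded ones, which we call *frontiers*.

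**Discoveries.** Let $s$ denote the variance of an answer given knowledge. A discovery *expands* knowledge if it lies at a frontier. At distance $d$ from knowledge, it has variance $s=d$ and creates an area of length $d$. A discovery *deepens* knowledge if it splits an area into two parts, of lengths $a$ and $b$. It then has variance $s=ab/(a+b)$.

**Value.** Society values a question with variance $s$ at $\max\{1-s/q,0\}$, where $q>0$. CS show that, up to a constant, the value of knowledge $v(\mathcal F)$ is the sum of $v(X)$ over the lengths $X$ of the bounded areas, where
$$v(X)=X-\frac{X^2}{6q}+\mathbf 1_{X>4q}\,\frac{\sqrt X\,(X-4q)^{3/2}}{6q}.$$
They also show that $v$ increases up to $3q$ and decreases thereafter. Note that $0\le v(X)\le\min\{X,3q/2\}$. The *benefit* $V$ of a discovery is the increase in $v(\mathcal F)$ it causes, so $V\in[0,3q]$.

**Definition 1.** A *moonshot* is an expansion by more than $3q$. A *research cycle* is an expansion followed by deepening inside the area it created.

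### 2.2 Actions and Payoffs

**Research.** In each period the planner chooses a question and a success probability $\rho\in[0,1)$. As in CS, the attempt costs $\eta c(\rho)s$, where $\eta>0$ and $c(\rho)=(\operatorname{erf}^{-1}\rho)^2$.

**Failure.** After a failure, research ends with probability $1-\kappa$. With probability $\kappa\in[0,1]$, it continues from the same knowledge, and the next attempt is an independent draw. The dynamic model of CS, in which a failure is permanent, is $\kappa=0$. Plain repetition of their static model is $\kappa=1$. We discuss learning from failures in Section 6.

**Planner.** With a discount factor $\delta\in(0,1)$, the planner maximizes
$$\mathbb E\sum_{t\ge1}\delta^{t-1}\big(V_t-\eta c(\rho_t)s_t\big),$$
where $V_t=0$ if no discovery occurs. We write $W(\mathcal F)$ for her value.

This objective covers the designer of CS. Their designer puts weight $1-\alpha$ on the flow value of knowledge and weight $\alpha$ on the payoffs of researchers with cost parameter $\eta_R$. Up to a positive affine transformation, that is our objective with $\eta=\alpha(1-\delta)\eta_R/(1-\alpha\delta)\le\eta_R$. The case $\alpha=1$ is a long-lived researcher.

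## 3 The Price of a Discovery

We begin with the simplest policies. A *ladder* attempts the same expansion $(d,\rho)$ in every period. The best ladder is worth
$$W^*=\max_{d,\rho}\ \frac{\rho v(d)-\eta c(\rho)d}{1-\delta\rho-\delta\kappa(1-\rho)} .\tag{1}$$
We call any maximizer a *ladder step*.

Let $\beta(\rho)=c(\rho)/\rho$. For a given $\rho$, the largest value of the numerator is
$$\pi(\rho)=\tfrac{3q}{2}\,\rho\,\max\{1-\eta\beta(\rho),0\}^2 .$$
This function is positive for small $\rho$ and vanishes at both ends of $[0,1]$. Hence a ladder step exists, $W^*>0$, and every ladder step satisfies
$$d=3q\big(1-\eta\beta(\rho)\big)<3q.\tag{2}$$

We now use the ladder to price all other research. Let $u=(1-\delta\kappa)W^*$ be the opportunity cost of an attempt. Let $B=\delta(1-\kappa)W^*$ be the continuation value that a success protects.

**Definition 2.** The *price* of a discovery with variance $s>0$ is
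$$K(s)=\min_{\rho\in(0,1)}\frac{u+\eta c(\rho)s}{\rho}-B .$$

The price is the smallest benefit at which an attempt does as well as the ladder. Definition 2 and (1) give
$$\rho\big(K(s)+B\big)-\eta c(\rho)s\le u\qquad\text{and}\qquad v(d)\le K(d).\tag{3}$$
The pair $(d,\rho)$ is a ladder step if and only if both hold with equality at $s=d$.

**Lemma 1.** *The price $K(s)$ is strictly increasing and strictly convex in $\log s$.*

In $s$ itself the price is concave, because the planner adapts her effort to the question. This concavity suggests that concentrating difficulty in one large step should pay. The next lemma shows that $\log s$ is the relevant scale.

**Lemma 2.** *Let $\Psi$ be convex in $\log s$. For all $a,b>0$,*
$$\Psi(a)+\Psi(b)-\Psi(a+b)\le\Psi\Big(\frac{ab}{a+b}\Big),\tag{4}$$
*strictly if the convexity is strict. Hence, after any sequence of discoveries starting from the origin,*
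$$\sum_{\text{bounded areas}}\Psi(X)\ \le\sum_{\text{discoveries}}\Psi(s).$$

For $\Psi=\log$ both inequalities are equalities. This is the conservation law: the product of the variances equals the product of the area lengths, in whatever order the discoveries are made. For $\Psi=K$, the lemma and (3) say that knowledge is never worth more than the sum of the prices paid for it.

## 4 The Planner

### 4.1 The Planner's Choice

We call the bounded areas of the initial knowledge, and their parts, *inherited*.

**Proposition 1.** *Fix any $\eta$, $\delta$, $\kappa$, $k$, and initial knowledge. An optimal policy exists, and every optimal policy has the following properties.*

1. *Every attempt to expand knowledge is a ladder step. In particular, there are no moonshots.*
2. *Only inherited areas are ever deepened. In particular, there are no research cycles.*
3. *The planner deepens knowledge whenever $W(\mathcal F)>W^*$, and the total number of her deepening discoveries is bounded. Whenever $W(\mathcal F)=W^*$, repeating a ladder step forever is optimal.*

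*If only the origin is known, the planner's value is $W^*$, and a policy is optimal if and only if it takes a ladder step in every period.*

The proof bounds the option value of an area. An area of length $X$ delivers $v(X)$ at once and costs $K(X)$ to create. We show that everything the planner can later do inside it, at any time and to any depth, adds at most $K(X)-v(X)$. At best, then, she recovers the excess price of a moonshot. She recovers it late, and by (4) only in part.

### 4.2 Funding

Suppose now that the planner cannot dictate research. Short-lived researchers with cost parameter $\eta_R\ge\eta$ each maximize the expected benefit of their own discovery net of its cost.

**Proposition 2.** *Suppose only the origin is known. If the planner reimburses the share $1-\eta/\eta_R$ of research costs and pays the prize $B$ for every discovery, the researchers' best responses are exactly the ladder steps. Suppose further that $\eta=\eta_R$. If $\kappa=1$, laissez-faire is first best. If $\kappa<1$, every ladder step has a higher success probability and a shorter distance than the laissez-faire choice.*

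The dynamic externality that needs correcting is that a success keeps research going. Its value is the same for every question. Thus a long-lived researcher who fears a permanent failure works harder than a short-lived one and chooses *less* novel questions.

### 4.3 The Value of a Moonshot

How large is the spillover of a moonshot? For a sharp answer, let $\kappa=1$. The ladder step $(d^*,\rho^*)$ is then unique, and neither it nor $u$ and $K$ depend on $\delta$. Let $M=\eta\beta(\rho^*)d^*$ be the expected spending per discovery on the ladder.

If $\mathcal F_L$ consists of the origin and one question at distance $L$, the full social benefit of discovering that question is
$$\Gamma(L)=v(L)+\delta\big(W(\mathcal F_L)-W^*\big).$$

**Proposition 3.** *Let $\kappa=1$. For all $\delta$ and all $L\ge d^*$,*
$$\Gamma(L)\le v(d^*)+M\log(L/d^*),\qquad\text{while}\qquad K(L)\ge\sqrt{\pi u\eta L}.$$
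*The first bound is tight up to $M/2$: for every integer $n\ge1$,*
$$\liminf_{\delta\to1}\Gamma(nd^*)\ge v(d^*)+M\big(\log n-\tfrac12\big).$$

To a patient planner, each doubling of the distance is thus worth roughly $0.69$ times the spending on one ordinary discovery. A designer who obtains a discovery for free collects this spillover without paying the price, which makes a moonshot attractive. A planner who pays for it loses.

## 5 Crowded Frontiers, Moonshots, and Research Cycles

So far, research has been sequential. We now let the planner direct $N$ researchers in each period. Each chooses a question and a success probability, and costs depend on knowledge at the start of the period. Outcomes are independent. The benefit $V_t$ is the total increase in the value of knowledge. We set $\kappa=1$ and assume that only the origin is known initially.

A natural benchmark is $N$ separate ladders, worth $Nu/(1-\delta)$. A policy's *loss* is its shortfall from that benchmark, and $\Delta$ is the loss of an optimal policy.

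**Proposition 4.** *An optimal policy exists.*

1. *If $N\le k$, then $\Delta=0$ for every $\delta$. A policy is optimal if and only if, in every period, the researchers take the ladder step at $N$ different frontiers.*
2. *If $N>k$, there are $C>1$ and $\bar\delta<1$, depending only on $(N,k,\eta,q)$, such that the following hold for all $\delta>\bar\delta$.*
   - *(a) The optimal loss satisfies $C^{-1}(1-\delta)^{-1/2}\le\Delta\le C(1-\delta)^{-1/2}$. Every policy without moonshots loses at least $C^{-1}(1-\delta)^{-1}$.*
   - *(b) Under every optimal policy, almost surely, infinitely many discoveries are moonshots longer than $C^{-1}(1-\delta)^{-1}$.*
   - *(c) Under every optimal policy, almost surely, all periods outside a set of upper density at most $C\sqrt{1-\delta}$ look as follows: nobody attempts a moonshot, and at least $N-k$ researchers deepen areas that moonshots created.*

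The conservation law still applies, so no policy beats the benchmark. But each frontier has room for only one efficient step per period. A second researcher there must either duplicate the first or reach beyond her at a higher cost.

A moonshot relaxes this constraint. One of length $L$ has a price of order $\sqrt L$ and keeps a researcher productive for a number of periods of order $L$. The overhead per period therefore falls with $L$, until the gap lasts as long as the planner's horizon $1/(1-\delta)$. Rare and long moonshots make the cost of crowding a vanishing share of welfare. Without them, a fixed share is lost.

## 6 Final Remarks

We have separated two roles of a moonshot. It makes later questions easier, and it makes more questions accessible at the same time. For a planner who directs and pays for all research, only the second role justifies it.

### 6.1 Modeling Choices

**Beyond the real line.** The conservation law requires neither one dimension nor the Markov property. Let the questions be $\mathbb Z^m$, and let the answers form any stationary Gaussian field. Initially, all questions that precede $0$ lexicographically are answered, and the answer at $0$ has conditional variance $s_0>0$. There is one researcher per period. Each new answer is worth one, so the only spillover is on costs.

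**Proposition 5.** *For all $\eta$, $\delta$, and $\kappa$, it is optimal to answer the questions $(0,\dots,0,j)$, $j=0,1,2,\dots$, in order. Every optimal policy attempts only questions with variance $s_0$.*

**Learning from failure.** Return to the Brownian model, and suppose failures are recorded and used. Time is continuous and the discount rate is $r>0$. One researcher examines candidate answers at unit speed until she meets the true one, and time is the only cost. A question is *open* if it has been searched but not answered. The planner may interrupt, resume, or abandon searches, with finitely many switches in bounded time. Each area, bounded or not, may contain at most one open question.

**Proposition 6.** *If only the origin is known, it is optimal to expand knowledge by a fixed distance $d\le 3q$, search outward from the mean until the answer is found, and repeat.*

The restriction on open questions keeps a null result on one question from guiding the search on another. We have not solved the problem without it. For $N>k$, we have established the order of the loss and the properties of optimal policies in Proposition 4, but not the exact schedule of moonshots.

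### 6.2 Implications

**Rewarding novelty.** That distant discoveries help later researchers is not enough to warrant a premium for novelty. In our model, a funder who can support every generation does better by subsidizing effort and rewarding each discovery equally.

**Where to fund moonshots.** The case for a moonshot is strongest in a field that has more researchers than open directions. There, a few very distant projects should accompany a large volume of ordinary work in the territory they open.

## Appendix A: Proofs

In $\sqrt{\pi u\eta L}$ and in constants, $\pi$ is the number; $\pi(\rho)$ is the function of Section 3. With $x=\operatorname{erf}^{-1}\rho$, the elasticity of $c$ is
$$\frac{\rho c'(\rho)}{c(\rho)}=\frac{2\operatorname{erf}(x)}{x\operatorname{erf}'(x)}=2\int_0^1e^{x^2(1-w^2)}\,dw .$$
It is increasing and at least $2$, as CS also show. Hence $\beta$ is strictly increasing, $\log\beta$ is convex in $\log\rho$, and $c(\rho)/\rho^2$ increases from its limit $\pi/4$ at zero.

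**Existence.** We argue for $N$ researchers, which covers Propositions 1 and 4. A state is a finite list of area lengths. Allow lengths of zero and attempts at answered questions, with the convention $0\cdot c(1)=0$. Benefits and variances are then continuous in the lengths and in the positions of the attempts, and costs are lower semicontinuous.

Given a bounded continuation value, attempts whose cost exceeds a fixed bound are dominated by idling. We may therefore take $\rho^2s$ to be bounded. Capping each $\rho$ at $1-\varepsilon$ and dropping expansions with $d>1/\varepsilon$ then lowers the one-period value by an amount that vanishes uniformly as $\varepsilon\to0$. The truncated problem is continuous and compact. By the maximum theorem and value iteration, $W$ is continuous on lists of each size.

Along a subsequence of any maximizing sequence, each attempt either converges or has $d\to\infty$ and $\rho\to0$. Replace the latter attempts by idling. The limit attains the maximum in the Bellman equation, so an optimal policy exists.

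### A.1 Proofs of Lemmata 1 and 2

The minimum in Definition 2 is attained because the objective diverges at both ends of $(0,1)$. The objective strictly increases in $s$, and so does $K$.

With $x=\log\rho$ and $y=\log s$, the objective is, up to a constant,
$$u\,e^{-x}+\eta\exp\big(y+\log\beta(e^x)\big).$$
Both terms are convex in $(x,y)$. Along a segment on which $x$ varies, the first is strictly convex. Along one on which only $y$ varies, the second is. The sum is thus strictly convex, and so is its minimum over $x$. This proves Lemma 1.

For Lemma 2, note that $\log a$ and $\log b$ lie strictly between $\log\frac{ab}{a+b}$ and $\log(a+b)$, and that the two pairs have the same sum. Convexity gives (4). An expansion raises $\sum\Psi(X)$ by exactly $\Psi(s)$, and by (4) a deepening raises it by at most $\Psi(s)$. Induction completes the proof. ∎

### A.2 Proof of Proposition 1

Split the list of bounded areas into the inherited ones, $I$, and the others, $G$. Expansions add to $G$. Let $h(X)=K(X)-v(X)\ge0$ and $h(G)=\sum_{X\in G}h(X)$. If an expansion or a deepening in $G$ turns $G$ into $G'$, Lemmata 1 and 2 give
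$$V+h(G')-h(G)\le K(s),\tag{5}$$
strictly for a deepening.

**Step 1. An upper bound.** Define $U(I,G)=W(I)+h(G)$, where $W(I)$ is the value when the bounded areas are just those in $I$. The ladder is always feasible, so $S=W(I)-W^*\ge0$. For any attempt, let
$$Q=\rho\big(V+\delta U'\big)+(1-\rho)\kappa\delta U-\eta c(\rho)s,$$
where $U'$ is the value of $U$ after a success. We claim that $Q\le U$.

If $\rho=0$ or $s=0$, then $Q\le\delta U<U$. If the attempt deepens an area in $I$, the Bellman inequality for $W(I)$ gives $Q\le W(I)+\delta h(G)\le U$.

For all other attempts, use $\rho\delta W^*+(1-\rho)\kappa\delta W^*=\rho B+\kappa\delta W^*$, then (5), and then (3):
$$\begin{aligned}
Q&\le\rho\big(V+h(G')-h(G)+B\big)-\eta c(\rho)s+\kappa\delta W^*+\delta S+h(G)-\rho(1-\delta)h(G')\\
&\le u+\kappa\delta W^*+\delta S+h(G)-\rho(1-\delta)h(G')\\
&=U-(1-\delta)\big(S+\rho\,h(G')\big).
\end{aligned}\tag{6}$$
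This proves the claim. Since $U\ge0$, iterating $Q\le U$ bounds the payoff of every policy by $U$. The planner can also ignore $G$. Therefore
$$W(I)\le W(I\cup G)\le W(I)+h(G).\tag{7}$$

**Step 2. Optimal attempts.** Suppose $h(G)=0$, as is true initially. By (7), the planner's value is $U$. An optimal attempt attains this value with the continuation $W\le U$, so it must have $Q=U$.

If the attempt does not deepen an inherited area, (6) must then hold with equality throughout, and $S=h(G')=0$. Equality in (5) makes the attempt an expansion. Equality in the first inequality of (3), together with $h(G')=0$, makes it a ladder step. In particular, $h(G)=0$ persists.

This proves claims 1 and 2, and it shows that the planner deepens whenever $S>0$. When $S=0$, the ladder attains her value. With no inherited areas, (6) with $S=0$ and $W^*+h(G)$ in place of $U$ shows in the same way that the value is $W^*$. The last assertion follows.

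**Step 3. Deepening ends.** Consider an optimal deepening attempt that moves the value from $W$ to $W'$ if it succeeds. The Bellman equation and $\kappa\delta W\le W$ imply $W\le V+\delta W'$. Hence
$$V\ge(1-\delta)W^*+W-W' .$$
Ladder steps leave the value unchanged, by (7). Let $L$ be the total length of the inherited areas. Because $v(X)\le X$, the benefits of all deepening discoveries sum to at most $L$. Summing over $n$ such discoveries gives
$$n(1-\delta)W^*\le L+\frac{3q}{1-\delta}.\qquad∎$$

### A.3 Proof of Proposition 2

A researcher's payoff is $\rho(V+B)-\eta c(\rho)s$. As long as all areas result from ladder steps, $h(G)=0$, and (5) gives $V\le K(s)-h(G')$, strictly for a deepening. By (3), her payoff is at most $u$, with equality exactly at ladder steps. If $\kappa=1$, then $B=0$, which gives the second claim.

Let $\kappa<1$ and $\eta=\eta_R$. Without intervention, researchers take the ladder step of the case $\kappa=1$, so their success probability $\rho^\circ$ maximizes $\pi(\rho)$. That of a ladder step, $\rho$, maximizes $\pi(\rho)+B\rho$. Adding the two optimality inequalities gives $\rho\ge\rho^\circ$. Equality is impossible, because $\pi'(\rho^\circ)=0$ and $\pi'(\rho)=-B<0$. The claim about distance follows from (2). ∎

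### A.4 Proof of Proposition 3

**Lemma 3.** *Let $\kappa=1$. The ladder step is unique, and $d^*\ge2q$. The function*
$$\Psi(s)=\max\{v(s),\ v(d^*)+M\log(s/d^*)\}$$
*is strictly increasing and convex in $\log s$, tends to $\Psi(0):=0$ at zero, and equals its second argument for $s\ge3q/2$. Moreover, $\Psi(s)\le K(s)$ for $s>0$, with equality only at $d^*$.*

*Proof.* The ladder step maximizes $\log\rho+2\log(1-\eta\beta)$. This function is strictly concave in $\log\rho$, so the maximizer is unique. The first-order condition is $1-\eta\beta=2\eta\rho\beta'$, and $\rho\beta'\ge\beta$. Thus $\eta\beta\le1/3$, and $d^*\ge2q$ by (2).

By (2), $M=d^*v'(d^*)$. As functions of $\log s$, the strictly convex $K$ lies above $v$ and touches it only at $d^*$. Hence $K$ lies strictly above the tangent $v(d^*)+M\log(s/d^*)$ at every other point.

The derivative of $v$ in $\log s$ is $s-s^2/(3q)$ for $s\le3q$. So $v$ is increasing and convex in $\log s$ up to $3q/2$, strictly concave in $\log s$ on $[3q/2,3q]$, and decreasing afterwards. It therefore lies strictly below the tangent on $[3q/2,\infty)$, except at $d^*$. Thus $\Psi$ is the tangent on a neighborhood of $[3q/2,\infty)$ and a maximum of two increasing convex functions of $\log s$ before that. ∎

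**Upper bound.** Since $v\le\Psi\le K$, Lemma 2 shows that (5) also holds with $h=\Psi-v$. Step 1 of Section A.2 then gives $W(\mathcal F_L)\le W^*+\Psi(L)-v(L)$, so $\Gamma(L)\le\Psi(L)$. Next, $c(\rho)\ge\pi\rho^2/4$ implies
$$K(L)\ge\min_\rho\Big(\frac u\rho+\frac{\pi\eta\rho L}{4}\Big)\ge\sqrt{\pi u\eta L}.$$

**Lower bound.** Let the planner fill an area of length $nd^*$ from one end in steps of $d^*$ and then return to the ladder. The variances are $d^*(1-1/j)$ for $j=n,\dots,2$. At each, she uses the minimizer in Definition 2 until she succeeds.

The expected cost of such a discovery, including $u$ for each period used, is its price. The total benefit is $nv(d^*)-v(nd^*)$. By dominated convergence,
$$\liminf_{\delta\to1}\Gamma(nd^*)\ge nv(d^*)-\sum_{j=2}^nK\big(d^*(1-1/j)\big).$$
Using $\rho^*$ in Definition 2 gives $K(s)\le v(d^*)+M(s/d^*-1)$. The right-hand side is therefore at least $v(d^*)+M\sum_{j=2}^n1/j$, and this sum is at least $\log n-\frac12$. ∎

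### A.5 Proof of Proposition 4

Let $\Psi$ be as in Lemma 3. Write $\mathbb E_t$ for the expectation given the history and the attempts $(s_j,\rho_j)_{j\le N}$ chosen in period $t$.

**Step 1. Accounting.** Add the discoveries of a period to knowledge one at a time, in the order of the researchers. Let $\tilde s_j\le s_j$ be the variance of discovery $j$ when it is added, and let $P_t=\sum\Psi(\tilde s_j)\ge0$, summed over the period's successes. By Lemma 2,
$$\sum_{t\le n}V_t\le\sum_{t\le n}P_t\qquad\text{for all }n.\tag{8}$$
Define $\Lambda(s,\rho)=u-\rho\Psi(s)+\eta c(\rho)s$ and
$$z_t=Nu-\mathbb E_tP_t+\sum_j\eta c(\rho_j)s_j=\sum_j\Lambda(s_j,\rho_j)+\mathbb E_t\sum_{\text{successes}}\big(\Psi(s_j)-\Psi(\tilde s_j)\big).$$
By (3) and Lemma 3, $\Lambda\ge0$, with equality only at $(d^*,\rho^*)$. Hence $z_t\ge0$. Summation by parts in (8) shows that every policy has
$$\text{loss}\ \ge\ \sum_t\delta^{t-1}\,\mathbb E z_t.\tag{9}$$

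**Step 2. The case $N\le k$.** Separate ladders have zero loss, so they are optimal and any optimal policy has $z_t=0$ almost surely. All attempts then equal $(d^*,\rho^*)$.

If all bounded areas have length $d^*$, a deepening has variance at most $d^*/4$, so all attempts are expansions. Two at the same frontier would both succeed with positive probability, making one $\tilde s_j$ zero and $z_t$ positive. Induction proves claim 1.

From now on, let $N>k$.

**Step 3. Regular periods.** Fix $\varepsilon>0$ such that $\varepsilon<\min\{\rho^*,d^*/4,3q-d^*\}$ and
$$\mu=N(\rho^*-\varepsilon)(d^*-2\varepsilon)-k(\rho^*+\varepsilon)(d^*+\varepsilon)>0 .$$
Call a period *regular* if every attempt lies in the box $|s-d^*|\le\varepsilon$, $|\rho-\rho^*|\le\varepsilon$, and any two attempted questions are more than $d^*-2\varepsilon$ apart.

In a regular period, nobody attempts a moonshot and at most one researcher works at each frontier. The others deepen areas of length at least $4(d^*-\varepsilon)>3q$. Such areas lie inside areas created by moonshots.

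We claim that there is $\gamma>0$, independent of $\delta$, such that in every irregular period
$$z_t\ge\gamma\Big(1+\sum_j\rho_j\sqrt{s_j}\Big).\tag{10}$$
To see this, let $w=\rho\sqrt s$. Because $\Psi(s)=o(\sqrt s)$ and $c(\rho)\ge\pi\rho^2/4$, we have $\Lambda\ge u/2+\pi\eta w^2/8$ for all large $s$. For bounded $s$, lower semicontinuity keeps $\Lambda$ away from zero outside the box. So $\Lambda/(1+w)$ is bounded away from zero outside the box. Since $w$ is bounded inside it, (10) holds whenever some attempt is outside.

Otherwise, two attempts in the box are within $d^*-2\varepsilon$ of each other. A variance is at most the distance to any answered question. If both attempts succeed, the later one thus has $\tilde s_j\le d^*-2\varepsilon$. Hence $z_t\ge(\rho^*-\varepsilon)^2\big(\Psi(d^*-\varepsilon)-\Psi(d^*-2\varepsilon)\big)>0$, and (10) follows again.

**Step 4. Regular periods use more room than they create.** Discoveries made in regular periods are more than $d^*-2\varepsilon$ away from one another and from the origin. The total length of the bounded areas is therefore at least $d^*-2\varepsilon$ times their number. That total length is also at most the sum of the distances of all successful expansions.

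In a regular period, let
$$D_t=(d^*-2\varepsilon)\,\#\{\text{successes}\}-(d^*+\varepsilon)\,\#\{\text{successful expansions}\},$$
and set $D_t=0$ otherwise. For $\ell\in(0,\infty]$, let $H_t^\ell$ be the sum of $\min\{s_j,\ell\}$ over the successful expansions of an irregular period, and zero in a regular one. The two bounds on total length give
$$\sum_{t\le n}D_t\le\sum_{t\le n}H_t^\infty\qquad\text{for all }n.\tag{11}$$
In a regular period, $\mathbb E_tD_t\ge\mu$. In an irregular one, (10) and $\min\{s,\ell\}\le\sqrt{s\ell}$ give $1\le z_t/\gamma$ and $\mathbb E_tH_t^\ell\le\sqrt\ell\,z_t/\gamma$. In every period and for finite $\ell$, therefore,
$$\mathbb E_t\big[D_t-H_t^\ell\big]\ge\mu-(\mu+\sqrt\ell)\,z_t/\gamma.\tag{12}$$

**Step 5. Lower bounds on the loss.** Let $T=\lfloor1/(1-\delta)\rfloor$, so that $\delta^{T-1}\ge e^{-1}$ and $\delta^T\le e^{-1/2}$. Take $\ell=Nd^*T$.

Because $\sum_{t\le T}D_t\le\ell$, inequality (11) for $n=T$ remains true with $H^\ell$ in place of $H^\infty$. Taking expectations and using (12) and (9),
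$$\Delta\ge\frac1e\sum_{t\le T}\mathbb Ez_t\ge\frac{\gamma\mu T}{e\,(\mu+\sqrt{Nd^*T})},$$
which is of order $(1-\delta)^{-1/2}$.

For a policy without moonshots, $H^\infty=H^{3q}$. Summation by parts in (11) gives $\sum_t\delta^{t-1}(D_t-H_t^{3q})\le0$. By (12) and (9), its loss is at least $\gamma\mu/\big((\mu+\sqrt{3q})(1-\delta)\big)$.

**Step 6. Upper bound on the loss.** Let the planner alternate between two phases.

In the first, one researcher attempts expansions of length $(T+1)d^*$ with $\rho=1/(2\sqrt T)$ until she has $N$ successes. The others are idle. This phase lasts $2N\sqrt T$ periods in expectation. Its cost per period is at most a constant $C_1$ that does not depend on $T$.

The second phase lasts $T$ periods. Each researcher takes one of the new areas and fills it from one end in steps of $d^*$, using $\rho^*$. The areas are long enough for this, and every variance is at most $d^*$.

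Each success in the second phase creates an area of length $d^*$ that is never split. Since $v\ge0$, the value of knowledge is always at least $v(d^*)$ times the number of these successes. After summation by parts, each period of the second phase contributes at least $Nu$ in expectation, and each period of the first at least $-C_1$. Successive first phases start at least $T$ periods apart. Hence
$$\Delta\le\frac{(Nu+C_1)\,2N\sqrt T}{1-\delta^T}\le\frac{C_2}{\sqrt{1-\delta}}$$
for a constant $C_2$. This completes (a).

**Step 7. Optimal paths.** Fix an optimal policy, and let $W_t$ be the planner's value after period $t$. The values are bounded. They are also at least $Nu/(1-\delta)-\Delta$, because existing areas can be ignored. The Bellman equation gives
$$\mathbb E_tV_t-\sum_j\eta c(\rho_j)s_j=W_{t-1}-\delta\,\mathbb E_tW_t .$$
Substituting into the definition of $z_t$,
$$z_t\le(1-\delta)\Delta-\big(W_{t-1}-\mathbb E_tW_t\big)-\mathbb E_t[P_t-V_t].\tag{13}$$

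The Bellman equation also shows that costs are bounded, and hence so are the terms $\rho_j\sqrt{s_j}$. Because $\Psi(s)^2=O(1+\sqrt s)$, the variables $P_t$ have bounded conditional second moments. By the strong law for martingales, replacing the conditional expectations in (13) by realizations changes the sum over $t\le n$ by $o(n)$, almost surely. The terms in $W$ then telescope, and those in $P_t-V_t$ have a nonnegative sum by (8). Thus, almost surely,
$$\limsup_{n\to\infty}\frac1n\sum_{t\le n}z_t\le(1-\delta)\Delta\le C_2\sqrt{1-\delta}.\tag{14}$$
Together with (10), this bounds the upper density of irregular periods and proves (c).

Finally, consider the event that only finitely many successful expansions exceed $\ell$. On this event, (11) shows that $\sum_{t\le n}(D_t-H_t^\ell)$ is bounded above. Its increments are bounded. The strong law, (12), and (14) therefore give, almost surely on the event,
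$$\gamma\mu\le(\mu+\sqrt\ell)\,C_2\sqrt{1-\delta}.$$
This inequality fails for $\ell=C^{-1}(1-\delta)^{-1}$ if $C$ is large and $\delta$ is close to one. The event then has probability zero. Choosing $\bar\delta$ so that also $\ell>3q$ proves (b). ∎

### A.6 Proof of Proposition 5

By stationarity, every question in the stated sequence has variance $s_0$. Let $W^*$ be the maximum over $\rho$ in (1), with $v(d)$ replaced by $1$ and $d$ by $s_0$. Define $K$ from this value, so that $K(s_0)=1$. By Lemma 1, there is $M>0$ with
$$1+M\log(s/s_0)\le K(s),$$
strictly unless $s=s_0$.

Take any $n$ new answers, and let $\Sigma$ be their covariance matrix given the initial knowledge. Then $\det\Sigma$ is the product of their successive conditional variances, in any order. In lexicographic order, each answer is conditioned on a subset of its lexicographic past, so its variance is at least $s_0$. Hence
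$$h=M\big(\log\det\Sigma-n\log s_0\big)\ge0 .$$
A discovery with variance $s$ raises $h$ by $M\log(s/s_0)$, so (5) holds, strictly unless $s=s_0$. Calculation (6), with $U=W^*+h$ and $S=0$, shows that no policy yields more than $W^*$, and that equality requires $s=s_0$ at every attempt. ∎

### A.7 Proof of Proposition 6

Let $\lambda$ be the hazard function of the standard normal distribution. It is increasing and convex (Sampford, 1953). Searching outward from the mean takes time $2\sqrt s\,|Z|$, with $Z$ standard normal. The expected discount factor is
$$p(s)=\mathbb Ee^{-2r\sqrt s|Z|}=\lambda(0)/\lambda(2r\sqrt s).$$
The best ladder is worth $W^*=\max_dv(d)\,p(d)/(1-p(d))$. The objective vanishes as $d\to0$ and decreases beyond $3q$, so the maximum is attained at some $d\le3q$.

Define $K(s)=W^*\big(1/p(s)-1\big)$. Then $v\le K$, and $K$ is convex in $\log s$. By Lemma 2 and summation by parts, the planner's payoff is at most the expected discounted sum of $K(s)$ over her discoveries. It suffices to show that, for each question, the expected discounted value of $K(s)$ is at most $rW^*$ times the expected discounted time spent on it. Summing over questions then bounds the payoff by $W^*$.

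When a question is opened, its area contains no other open question. Its answer is therefore normal with variance $s$ and independent of the truth in all other areas. Condition on that truth, on the history, and on any randomization by the planner. Until the answer is found, the search then follows a fixed schedule.

Let $\theta$ be the amount of search needed. The discount factor after an amount $a$ of search is $e^{-ra}g(a)$. The function $g$ is nonnegative and nonincreasing; it reflects interruptions and is zero after abandonment. It is thus a nonnegative mixture of indicators of intervals starting at zero. So it suffices to show that, for every $A\le\infty$,
$$\mathbb E\Big[K(s)e^{-r\theta}\mathbf 1_{\theta\le A}-rW^*\int_0^{\min\{\theta,A\}}e^{-ra}\,da\Big]\le0 .$$
The bracket is nonincreasing in $\theta$, and searching outward from the mean makes $\theta$ stochastically smallest. For that search, the expectation equals
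$$\int_0^Ae^{-ra}\Pr(\theta>a)\Big(\frac{K(s)}{2\sqrt s}\,\lambda\Big(\frac a{2\sqrt s}\Big)-rW^*\Big)\,da .$$
The last factor increases in $a$, and the integral is zero at $A=\infty$ by the definition of $K$. It is therefore nonpositive for every $A$. ∎
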